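\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bt}{\tilde{b}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\row}{row}
\newcommand{\tb}[1]{\begin{bmatrix}#1\end{bmatrix}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Combinatorial $R$-matrices for arbitrary pairs]
{Combinatorial $R$-matrices for arbitrary pairs of Kirillov--Reshetikhin crystals
of type $D^{(1)}_n,B^{(1)}_n,A^{(2)}_{2n-1}$}
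\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the combinatorial $R$-matrix and the energy function on
$B^{r,k}\ot B^{r',k'}$ for all $r,k,r',k'$ and all ranks. For types $A^{(2)}_{2n-1}$ and
$B^{(1)}_n$, and for type $D^{(1)}_n$ with $r+r'<n$, they are obtained from a single
insertion of rectangular orthogonal tableaux. In the remaining cases of type $D^{(1)}_n$,
spin nodes included, they are obtained by passing to a highest weight element four times.
\end{abstract}

\maketitle

\section{Introduction}

A tensor product $B^{r,k}\ot B^{r',k'}$ of Kirillov--Reshetikhin (KR) crystals is isomorphic
to $B^{r',k'}\ot B^{r,k}$ in exactly one way. The isomorphism $R$ is the combinatorial
$R$-matrix, and it is accompanied by the energy function $H$. Box-ball systems and
one-dimensional sums are built from these two maps, so one wants a direct rule for them.
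In type $A$ there is a complete answer \cite{SW,Sh}. The elements are pairs of rectangular
tableaux, two pairs correspond under $R$ exactly when they have the same insertion tableau,
and $H$ is read from its shape.

For types $D^{(1)}_n,B^{(1)}_n,A^{(2)}_{2n-1}$ direct rules have been found for special
families. Hatayama, Kuniba, Okado and Takagi treated $r=r'=1$ by insertion
\cite{HKOT1,HKOT2}. Okado and Sakamoto gave a formula on classical highest weight elements
for $r'=1$ and $r$ not a spin node \cite[Theorem 4.1]{OSa}. See \cite{MW} for
$B^{2,k}\ot B^{2,1}$ in type $D^{(1)}_n$, and \cite{LL} for $k=k'=1$ in untwisted types.

For general pairs two recursive procedures are available. One passes through the rigged
configuration bijection, under which $R$ becomes the identity \cite{OSSS,OSS}. The other is
due to Lecouvey, Okado and Shimozono. They showed that in type $D_n^{(1)}$ of large rank the
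automorphism $i\mapsto n-i$ carries classical highest weight elements into components that
behave as in type $A$ \cite{LOS1}, and they derived an algorithm for arbitrary rank in
\cite{LOS2}. Their idea of using the classical structure at the other end of the Dynkin
diagram is our starting point.

In this paper we extend the type $A$ answer to every element of every product
$B^{r,k}\ot B^{r',k'}$ of type $A^{(2)}_{2n-1}$, with no condition on the rank
(Theorem \ref{th:main}). Each factor is rewritten by jeu de taquin and insertion as a
rectangular orthogonal tableau, whose letters may exceed $n$. Then $R$ is characterized by
one insertion tableau, and $H$ is expressed through its shape. The operators $e_0,f_0$ of
the KR crystals are never evaluated. The same rule covers type $B^{(1)}_n$ in full and type
$D^{(1)}_n$ for $r+r'<n$ (Corollary \ref{cor:BD}), hence all cases of \cite{OSa}.

For type $D^{(1)}_n$ with $r+r'\ge n$ we do not obtain a rule with a single insertion. We
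prove instead that four passages to a highest weight element always determine $R$ and $H$
(Theorem \ref{th:D}). Alternating between the two ends of the diagram is the method of
\cite{LOS2}. Our contribution here is a bound independent of $n,r,k,r',k'$, and the
inclusion of the spin nodes.

Section 2 collects facts on crystals and orthogonal tableaux. Section 3 recalls KR crystals,
$R$ and $H$, and compares different types and ranks. The theorems are stated in Section 4
and deduced there from later propositions. Section 5 settles a multiplicity-free special
case, to which Section 6 reduces the general one.

\section{Reviews on crystals and orthogonal tableaux}

\subsection{Crystals}

Let $\geh$ be $D_n^{(1)}$ ($n\ge4$), $B_n^{(1)}$ or $A_{2n-1}^{(2)}$ ($n\ge3$). Put
\[
I=\{0,1,\ldots,n\},\qquad I_j=I\setminus\{j\},\qquad I_A=\{1,\ldots,n-1\}.
\]
Weights are vectors in $\mathbb{R}^n$, with orthonormal basis $\epsilon_1,\ldots,\epsilon_n$.
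Thus $\alpha_0=-\epsilon_1-\epsilon_2$, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i\in I_A$,
and $\alpha_n=\epsilon_{n-1}+\epsilon_n$ in type $D_n^{(1)}$. The classical fundamental
weights are $\La_1,\ldots,\La_n$, and we set $\La_0=0$. The sum of the coordinates of $\wt b$
is denoted by $|b|$.

Tensor products follow the convention of \cite{OSa}. Each factor contributes
$-^{\ve_i}+^{\vp_i}$ to the $i$-signature and pairs $+-$ are cancelled. Then $e_i$ acts at the
rightmost remaining $-$, and $f_i$ at the leftmost remaining $+$. We write
$e_i^{\max}b=e_i^{\ve_i(b)}b$ and $f_i^{\max}b=f_i^{\vp_i(b)}b$.

Let $L\subsetneq I$. We write $b\sim_Lc$ if $b$ and $c$ lie in the same $L$-component, and
$b\equiv_Lc$ if an isomorphism between their $L$-components sends $b$ to $c$. The $L$-highest
element in the component of $b$ is $\hw_Lb$. We use the following standard facts; for (C2) see
\cite{Ka}.
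\begin{itemize}
\item[(C1)] The first factor of $\hw_L(b\ot c)$ is $\hw_Lb$. If $\vp_i(b)=0$, then
$e_i^{\max}(b\ot c)=e_i^{\max}b\ot e_i^{\max}c$.
\item[(C2)] If $s_{i_p}\cdots s_{i_1}$ is a reduced expression of the longest element of the
Weyl group of $L$, then $\hw_L=e_{i_p}^{\max}\cdots e_{i_1}^{\max}$.
\item[(C3)] If $L,L'$ are disjoint and no edge joins them, then $b\sim_{L'}c$ implies
$b\equiv_Lc$.
\end{itemize}

Classical crystals $B(\mu)$ are realized by Kashiwara--Nakashima (KN) tableaux \cite{KN}, with
highest element $u_\mu$. The letters $i$ and $\ol{i}$ are said to have \emph{index} $i$. We use
French notation and number rows from the bottom. A tableau is identified with its column word,
in which columns are taken from right to left and each is read upward. In the row word
$\row(T)$, rows are taken from bottom to top and each is read from right to left. On ordinary
semistandard tableaux the two readings give the same type $A$ crystal structure.

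\subsection{Mirror tableaux}

The set $K_m=\{0,1,\ldots,m-1\}$ is a Dynkin diagram of type $D_m$ with its fork at $0,1$.
Its vector representation has the arrows
\[
i\xrightarrow{\,i\,}i+1,\quad \ol{i+1}\xrightarrow{\,i\,}\ol{i}\quad(1\le i<m),\qquad
\ol{1}\xrightarrow{\,0\,}2,\quad\ol{2}\xrightarrow{\,0\,}1 .
\]
For words, $e_0$ and $f_0$ always refer to these arrows. The corresponding order is
\begin{equation}\label{eq:order}
\ol{m}<\cdots<\ol{2}<\ol{1},1<2<\cdots<m,
\end{equation}
where $\ol{1}$ and $1$ are incomparable. KN tableaux of type $D_m$ written in this alphabet will
be called \emph{mirror tableaux}. Those of shape $\nu$ form a $K_m$-crystal $\T_m(\nu)$. If
$\nu$ has fewer than $m$ rows, the lowest element has only unbarred letters, and its
$\{1,\ldots,m-1\}$-component is the set of all semistandard tableaux of shape $\nu$ on
$1,\ldots,m$.

For a word $w$, let $P_m(w)$ be the mirror tableau with $P_m(w)\equiv_{K_m}w$. It is computed
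by Lecouvey's column insertion \cite{Le1}. The next two lemmas belong to the large rank theory
of \cite{Le2}. We prove them in the form that we need.

\begin{lemma}\label{lem:generic}
Suppose that $w$ has fewer than $m$ distinct letters and that no index occurs in it both barred
and unbarred. Then $w$ is $K_m$-connected to the word obtained by renaming its letters, in
increasing order, as $\ol{m},\ol{m-1},\ldots$. In particular, if $w$ is the row word of a
semistandard skew tableau for \eqref{eq:order}, then $P_m(w)$ has the shape of its
rectification.
\end{lemma}

\begin{proof}
Let $\xi$ be the sum of the weights of the distinct letters of $w$. If $(\alpha_i,\xi)<0$, the
$i$-signature has no $+$. Then $e_i^{\max}$ renames the letters without changing their order,
and replaces $\xi$ by $s_i\xi$. Repeat this until $\xi$ is $K_m$-dominant, that is,
$\xi=-\epsilon_m-\epsilon_{m-1}-\cdots$. On words of barred letters $e_0$ vanishes and the other
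operators are those of type $A$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:cells}
If $w$ has length $\ell$, its indices are at most $M$, and $N>M+\ell$, then $P_N(w)$ has $\ell$
cells.
\end{lemma}

\begin{proof}
Make $w$ $K_M$-highest. Its first letter is then $\ol{M}$, so $e_M$ applies and creates one
letter $\ol{M+1}$. Move this letter to $\ol{N}$ by $e_{M+1},\ldots,e_{N-1}$. Do the same with the
subword of the remaining letters, stopping at $\ol{N-1}$, and so on. After $\ell$ rounds all
letters are barred. The highest element is then reached without $e_0$, so it consists of $\ell$
barred letters.
\end{proof}

\section{KR crystals and combinatorial $R$-matrix}

\subsection{The crystal $B^{r,k}$}\label{subsec:KR}

We recall the construction of \cite{Sc,OSc,FOS}. Let $r\le n-2$ for $D_n^{(1)}$ and $r\le n$ for
$A_{2n-1}^{(2)}$. As an $I_0$-crystal, $B^{r,k}$ is the direct sum of the $B(\mu)$ over all
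$\mu\subset(k^r)$ whose $k$ columns, empty ones included, have heights congruent to $r$ modulo
$2$.

A $\pm$-diagram $Q$ is a chain $\lambda\subset\kappa\subset\mu$ in which $\kappa/\lambda$ and
$\mu/\kappa$ are horizontal strips, marked by $+$ and $-$ respectively. For $A_{2n-1}^{(2)}$ the
inner shape $\lambda$ must have fewer than $n$ rows. These diagrams label the
$\{2,\ldots,n\}$-highest elements $\Phi(Q)$ of $B(\mu)$ as follows. Write $\ol{1}$ in the cells
marked $-$, and $2,3,\ldots$ upward in the rest of each column. Scan the columns from left to
right, each downward. Whenever a letter $\ol{1}$ or $2$ is met, use up the leftmost unused $+$,
if there is one. A $+$ at height $h$ changes $\ol{1}$ into $\ol{h+1}$, or changes the entries
$2,\ldots,h+1$ of the column into $1,\ldots,h$. (For $A_{2n-1}^{(2)}$ the columns with $+$ at
height $n$ are usually filled with $1,\ldots,n$ at the outset. They are the leftmost columns, so
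the result is the same.) If every column is topped by $+$, then $\Phi(Q)=u_\mu$.

The involution $\mathfrak{S}$ on $\pm$-diagrams keeps $\lambda$, regarded as having $k$ columns.
Consider its columns of a given height $h<r$. If $r-h$ is odd, $\mathfrak{S}$ exchanges the
numbers of those carrying $+$ and of those carrying $-$. If $r-h$ is even, it exchanges the
numbers of those carrying no sign and of those carrying both. Let $\sigma$ be the
$\{2,\ldots,n\}$-crystal automorphism with $\sigma\Phi=\Phi\mathfrak{S}$. Then
$e_0=\sigma e_1\sigma$ and $f_0=\sigma f_1\sigma$. The rules for $\Phi$ and $\mathfrak{S}$ do not
involve the type or the rank.

In the rest of this subsection $\geh=D_n^{(1)}$.

\begin{lemma}\label{lem:plus}
If $Q$ and $Q'$ have the same outer shape and the same cells marked $-$, then
$\Phi(Q)\sim_{I_A}\Phi(Q')$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.2]{OSa}, $u_\mu$ is reached from $\Phi(Q)$ by applying in turn
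\[
e_1^{a_1},\ \ldots,\ e_{n-1}^{a_{n-1}},\ e_n^{a_n},\ e_{n-2}^{a'_{n-2}},\ \ldots,\ e_1^{a'_1},
\]
where $a_n$ is the number of $-$ in $Q$ and $a'_i$ is the number of $-$ at height at most $i$.
So the element reached just before $e_n^{a_n}$ is the same for $Q$ and $Q'$.
\end{proof}

For $r=n-1,n$ one has $B^{r,k}=B(k\La_r)$ as an $I_0$-crystal. We need three known symmetries.
\begin{itemize}
\item[(S1)] The diagram automorphisms $0\leftrightarrow1$ and $n-1\leftrightarrow n$ are realized
by bijections that permute the colors of the arrows accordingly. Each of them preserves
$B^{r,k}$ for $r\le n-2$ and exchanges $B^{n-1,k}$ with $B^{n,k}$ \cite{FOS}.
\item[(S2)] For $r\le n-2$, the automorphism $i\mapsto n-i$ is realized on $B^{r,k}$
\cite[\S5]{LOS1}.
\item[(S3)] For $r\le n-2$, reversing all arrows and negating weights gives a crystal isomorphic
to $B^{r,k}$. Indeed, $B^{r,k}$ is determined by its decompositions under $I_0$ and $I_1$
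\cite{OSc}, \cite[\S5]{FOS}, and all summands are self-dual.
\end{itemize}

Let $B=B^{r,k}$ with $1\le r\le n$, and let $u$ be its element of weight $k\La_r$. The weights of
$B$ lie in the convex hull of the Weyl group orbit of $k\La_r$. Each point of the orbit is the
weight of one element, and we call these elements \emph{extremal}. If $b$ is extremal and
$(\alpha_i,\wt b)\le0$, then $\vp_i(b)=0$ and $e_i^{\max}b$ is extremal. For
$j\in\{0,1,n-1,n\}$ the roots $\alpha_i$ ($i\in I_j$) form a base of the root system $D_n$. Hence
the extremal elements lie in a single $I_j$-component. Its highest element is extremal, and we
denote it by $v_j$.

Let $B^+$ be the set of $b\in B$ for which $|b|$ is maximal. It is the $I_A$-component of $u$.
For $r\le n-2$ it consists of the semistandard tableaux of shape $(k^r)$ on $1,\ldots,n$. Since
$f_0$ increases $|b|$, the $I_A$-lowest element of $B^+$ is $K_n$-lowest. So for $r\le n-2$:
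\begin{equation}\label{eq:cartan}
\begin{gathered}
\text{the $K_n$-component of $u$ is isomorphic to $\T_n(k^r)$,}\\
\text{and the isomorphism does not change the tableaux in $B^+$.}
\end{gathered}
\end{equation}

\subsection{Combinatorial $R$-matrix and energy function}

From now on $B=B^{r,k}$ and $B'=B^{r',k'}$, and primes refer to $B'$. The crystal $B\ot B'$ is
connected \cite{O}, and $R(u\ot u')=u'\ot u$. For $x=b\ot b'$ we write
\[
R(x)=\bt'\ot\bt,\qquad\Delta(x)=\wt b'-\wt\bt'.
\]
Suppose $e_ix\ne0$. Put $\chi_i(x)=1$ if $e_i$ acts on the first factor of both $x$ and $R(x)$,
$\chi_i(x)=-1$ if it acts on the second factor of both, and $\chi_i(x)=0$ otherwise. As in
\cite{OSa}, the energy function is defined by
\[
H(e_ix)=H(x)+\delta_{i0}\chi_i(x),\qquad H(u\ot u')=0.
\]
The energy functions of $B\ot B'$ and $B'\ot B$ correspond under $R$.

Let $\geh=D_n^{(1)}$ and $j\in\{0,1,n-1,n\}$, and put $H_j(x)=H(x)-(\La_j,\Delta(x))$. We have
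$\Delta(e_ix)=\Delta(x)-\chi_i(x)\alpha_i$ and $(\La_j,\alpha_i)=\delta_{ij}-\delta_{i0}$.
Therefore
\begin{equation}\label{eq:Hj}
H_j(e_ix)=H_j(x)+\delta_{ij}\chi_i(x).
\end{equation}
In particular $H_j$ is constant on $I_j$-components. This plays the role of the relation between
the energy and the automorphism (S2) in \cite{LOS1,LOS2}.

\subsection{Change of type and rank}

For $N=n+1$ the following embedding is the folding of \cite[Theorem 5.1]{O}. We need it for
arbitrarily large $N$.

\begin{prop}\label{prop:rank}
Let $N>n$ and $r,r'\le\min(n,N-2)$. The crystal $B^{r,k}$ of type $A_{2n-1}^{(2)}$ is the set of
those tableaux in $B^{r,k}$ of type $D_N^{(1)}$ whose indices are at most $n$. The maps $R$ and
$H$ of type $A_{2n-1}^{(2)}$ are the restrictions of those of type $D_N^{(1)}$.
\end{prop}

\begin{proof}
Let $w$ be a word with indices at most $n$. For $1\le i<n$ the operators of types $C_n$ and $D_N$
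agree on $w$. We claim that $e_n$ of type $C_n$ acts on $w$ as the following product of operators
of type $D_N$:
\[
\hat e_n=
\begin{cases}
e_ne_{n+1}&\text{if }N=n+1,\\
e_ne_{n+1}\cdots e_{N-1}\,e_N\,e_{N-2}\cdots e_n&\text{if }N\ge n+2.
\end{cases}
\]
The operator applied first sees $n$ as $+$ and $\ol{n}$ as $-$, just as in type $C_n$, so it
selects the same letter $\ol{n}$. This becomes the only letter of index greater than $n$, and it
equals $n+1$ just before the last operator is applied. The $n$-signature is then the original
one, so the last operator changes this letter into $n$. This proves the claim.

Hence $B(\mu)$ of type $C_n$ is contained in $B(\mu)$ of type $D_N$. Conversely, a tableau of the
latter with indices at most $n$ can be raised to a $C_n$-highest word. That word is also
$D_N$-highest, so it is $u_\mu$. This proves the first assertion.

The maps $\Phi$ and $\mathfrak{S}$ are the same in both types, and $\sigma$ of type $D_N^{(1)}$
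commutes with $e_2,\ldots,e_{n-1},\hat e_n$. So it restricts to $\sigma$ of type $A_{2n-1}^{(2)}$,
and the same follows for $e_0$ and $f_0$. The claim also applies to tensor products, whose words
are concatenations. Now $R$ of type $D_N^{(1)}$ commutes with $e_0,\ldots,e_{n-1},\hat e_n$ and
sends $u\ot u'$ to $u'\ot u$. By connectedness it restricts to $R$ of type $A_{2n-1}^{(2)}$. The
restriction of $H$ then satisfies the defining recursion.
\end{proof}

For type $B_n^{(1)}$ we quote \cite[Theorem 5.1]{O}. There is an injection $S$ from $B^{r,k}$ of
type $B_n^{(1)}$ into $B^{r,2k}$ (for $r<n$) or $B^{n,k}$ (for $r=n$) of type $A_{2n-1}^{(2)}$
such that
\begin{equation}\label{eq:S}
S(e_ib)=e_i^{m_i}S(b),\qquad\ve_i(Sb)=m_i\ve_i(b),\qquad\vp_i(Sb)=m_i\vp_i(b),
\end{equation}
where $(m_0,\ldots,m_n)=(2,\ldots,2,1)$. It is determined by the colors $i\ne0$ and by
$S(u_\mu)=u_{2\mu}$.

\section{Main results}

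\subsection{The rectangular tableau}\label{subsec:Theta}

Let $\geh=A_{2n-1}^{(2)}$, and let $b\in B^{r,k}$ be a KN tableau of shape $\mu$. Put $m=n+r+1$
and $M=m+r$. For $\gamma\subset(k^r)$ let $\gamma^c=(k-\gamma_r,\ldots,k-\gamma_1)$. Let $Z_\mu$
be the filling of $(k^r)/\mu$ whose $i$-th row consists of letters $\ol{1}$ if
$i\equiv r\pmod2$, and of letters $1$ otherwise. We construct a mirror tableau $\Theta(b)$ of
shape $(k^r)$ in three steps.

\begin{enumerate}
\item Apply $f_1,\ldots,f_{M-1}$ to the word of $b$ as long as possible. All unbarred letters
then exceed $m$. Add $r+1$ to the index of each barred letter. The whole operation is a product
$F$ of operators $e_i,f_i$ with $1\le i<M$. The result consists of an unbarred tableau $T^+$ of
some shape $\gamma$ and a barred tableau $T^-$ of shape $\mu/\gamma$.
\item Let $U=T^-\cup Z_\mu$, a filling of $(k^r)/\gamma$. Compute $P_m(\row(U))$. It has shape
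$\gamma^c$.
\item Slide $T^+$ by ordinary jeu de taquin to the shape $(k^r)/\gamma^c$, and put
$P_m(\row(U))$ in the rest of the rectangle. Apply $F^{-1}$. The result is $\Theta(b)$.
\end{enumerate}
Proposition \ref{prop:Theta} proves the assertions made in these steps, and shows that $\Theta$
is well defined and injective.

\subsection{Statements}

Fix $N>n+2\max(r,r')+1+rk+r'k'$. For an element $b\ot b'$ of $B\ot B'$ or of $B'\ot B$, define
\[
P(b\ot b')=P_N\bigl(\Theta(b)\ot\Theta(b')\bigr).
\]

\begin{theorem}\label{th:main}
Let $\geh=A_{2n-1}^{(2)}$, $1\le r,r'\le n$ and $k,k'\ge1$. For every
$b\ot b'\in B^{r,k}\ot B^{r',k'}$, the shape $\nu$ of $P(b\ot b')$ has $rk+r'k'$ cells, and
$R(b\ot b')$ is the unique element $\bt'\ot\bt$ of $B^{r',k'}\ot B^{r,k}$ with
\[
P(\bt'\ot\bt)=P(b\ot b').
\]
Moreover,
\[
H(b\ot b')=\frac{|b'|-|\bt'|}{2}-\sum_{i>\max(r,r')}\nu_i .
\]
\end{theorem}

\begin{cor}\label{cor:BD}
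\textup{(i)} Let $\geh=B_n^{(1)}$ and $1\le r,r'\le n$. Then $R(b\ot b')=\bt'\ot\bt$ if and only
if $P(Sb\ot Sb')=P(S\bt'\ot S\bt)$, and $H(b\ot b')=\frac12H(Sb\ot Sb')$.

\textup{(ii)} Let $\geh=D_n^{(1)}$ and $r+r'<n$. Every $I_0$-highest element of $B\ot B'$ belongs
to the corresponding product of type $A_{2n-3}^{(2)}$, and its image and energy are those given
by Theorem \ref{th:main}.
\end{cor}

\begin{example}
Take $\geh=A_5^{(2)}$ and $B^{2,2}\ot B^{2,1}$. Let
\[
b=\emptyset,\qquad b'=\bt'=\tb{2\\1},\qquad\bt=\tb{2&\ol{1}\\1&\ol{2}}.
\]
Here $\Theta(b')=b'$. For $b$ we have $\row(U)=1\,1\,\ol{1}\,\ol{1}$. For $\bt$, step (1) gives
the columns $7,8$ and $\ol{5},\ol{4}$, which are then interchanged. The results are
\[
\Theta(b)=\tb{\ol{1}&2\\\ol{2}&1},\qquad\Theta(\bt)=\tb{\ol{3}&4\\\ol{4}&3},\qquad
P(b\ot b')=P(\bt'\ot\bt)=\tb{2&\\1&\\\ol{1}&2\\\ol{2}&1}.
\]
Thus $R(b\ot b')=\bt'\ot\bt$ and $H(b\ot b')=-2$. The index $4$ occurs although $n=3$.
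\end{example}

\begin{remark}
The element $\bt'\ot\bt$ is recovered from $P(b\ot b')$ without a search. The product
$\T_N(k'^{\,r'})\ot\T_N(k^r)$ has one component of shape $\nu$, given by the unique
Littlewood--Richardson tableau, so reverse insertion yields $\Theta(\bt')$ and $\Theta(\bt)$.
The steps of $\Theta$ can also be undone. The operator $F$ may be taken to be a fixed sequence of
operators $f_i^{\max},e_i^{\max}$, so it can be applied to $\Theta(b)$ directly. Rectifying the
letters greater than $m$ gives $T^+$. Finally $P_m(\row(U))$ determines $U$, because for fixed
$\gamma$ all the words $\row(U)$ lie in one $K_m$-component (Lemma \ref{lem:Z}).
\end{remark}

We turn to type $D_n^{(1)}$ without restrictions. Put
\[
(j_1,j_2,j_3,j_4)=
\begin{cases}
(n,0,n,0)&\text{if $n$ is even},\\
(n,1,n-1,0)&\text{if $n$ is odd}.
\end{cases}
\]
For $x$ in $B\ot B'$ or $B'\ot B$, set $x_0=x$ and $x_t=\hw_{I_{j_t}}x_{t-1}$ for $t=1,\ldots,4$.
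Let $P^{(t)}(x)$ be the element of an irreducible highest weight $I_{j_t}$-crystal that is
equivalent to $x_{t-1}$. It is a KN tableau of type $D_n$. For a weight $\nu$ put
\[
h(\nu)=(\epsilon_1+\cdots+\epsilon_r,\ \nu-k\La_r-k'\La_{r'}).
\]

\begin{theorem}\label{th:D}
Let $\geh=D_n^{(1)}$, $1\le r,r'\le n$ and $k,k'\ge1$. For every $x\in B^{r,k}\ot B^{r',k'}$, the
image $R(x)$ is the unique $y\in B^{r',k'}\ot B^{r,k}$ with $P^{(t)}(y)=P^{(t)}(x)$ for
$t=1,\ldots,4$. Moreover,
\[
H(x)=h(\wt x_4)+\sum_{t=1}^4\bigl(\La_{j_t},\,\Delta(x_{t-1})-\Delta(x_t)\bigr).
\]
\end{theorem}

By (C2), $x_4$ is reached by a fixed sequence of $4n(n-1)$ operators $e_i^{\max}$. Unlike the
rule of Theorem \ref{th:main}, this one does use $e_0$ on the KR crystals.

\subsection{Proofs}

We deduce these statements from Propositions \ref{prop:special}, \ref{prop:Theta} and
\ref{prop:four} below.

\begin{proof}[Proof of Theorem \ref{th:main}]
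By Proposition \ref{prop:rank} we may compute in type $D_N^{(1)}$. Let $x=b\ot b'$.
Proposition \ref{prop:Theta} gives $x\equiv_{K_N}P(x)$, and Lemma \ref{lem:cells} shows that
$\nu$ has $rk+r'k'$ cells. Since $R(x)\equiv_{K_N}x$, we have $P(R(x))=P(x)$.

Conversely, let $y\in B'\ot B$ satisfy $P(y)=P(x)$. Choose a product $G$ of operators with colors
in $K_N$ that takes $P(x)$ to the tableau whose $i$-th row consists of letters $i$. Then $Gx$ and
$Gy$ are $I_A$-highest of weight $\nu$. As $|Gx|=rk+r'k'$, the element $Gx$ lies in
$B^+\ot B'^+$. Proposition \ref{prop:special} gives $Gy=R(Gx)$, so $y=R(x)$.

By \eqref{eq:Hj} we have $H_N(x)=H_N(Gx)$. The left side is $H(x)-\frac12(|b'|-|\bt'|)$. The
right side is $H(Gx)$, because the $B'$-factors of $Gx$ and $R(Gx)$ both lie in $B'^+$. Its value
is given by Proposition \ref{prop:special}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BD}]
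(i) By \eqref{eq:S}, $S\ot S$ turns $e_i$ into $e_i^{m_i}$, all $m_i$ steps acting on the factor
on which $e_i$ acts. By connectedness $S\ot S$ commutes with $R$ and doubles $H$.

(ii) Let $u_\mu\ot b'$ be $I_0$-highest. By Proposition \ref{prop:rank} it is enough to show that
the index $n$ does not occur in $b'$. Suppose it does. Every initial segment of the word has
dominant weight, and $\mu$ has at most $r$ rows. So for $r<i<n$ the first letter $z_i$ of index
$i$ exists, is unbarred, and precedes the first letter $z_{i+1}$ of index $i+1$. In $b'$ the letter
$z_{i+1}$ is larger than $z_i$ and weakly to its left, hence in a higher row. Thus $b'$ has at
least $n-r>r'$ rows, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Since $R$ is an isomorphism, $R(x)$ has the same four tableaux as $x$. Let $y$ have these
tableaux. Then $y_4$ is $I_0$-highest of weight $\wt x_4$, so $y_4=R(x_4)$ by Propositions
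\ref{prop:four} and \ref{prop:special}. The element $y_{t-1}$ is determined by $y_t$ and
$P^{(t)}(y)$. Hence $y_t=R(x_t)$ for $t=3,2,1,0$. For the energy, add the four equalities
$H_{j_t}(x_{t-1})=H_{j_t}(x_t)$ and use $H(x_4)=h(\wt x_4)$.
\end{proof}

\section{Proof of a special case}

Let $\geh=D_n^{(1)}$ and $1\le r,r'\le n$. For large rank and nonspin nodes, the following
statement is a consequence of the comparison with type $A$ in \cite{LOS1}. We give a direct proof
that covers all cases.

\begin{prop}\label{prop:special}
Let $x\in B^+\ot B'^+$ be $I_A$-highest of weight $\nu$. Then $R(x)$ is the only $I_A$-highest
element of weight $\nu$ in $B'\ot B$, and $H(x)=h(\nu)$. If $r,r'\le n-2$, this value equals
$-\sum_{i>\max(r,r')}\nu_i$.
\end{prop}

\begin{proof}
Every element of weight $\nu$ in $B'\ot B$ lies in $B'^+\ot B^+$. This is a product of two type
$A$ crystals of rectangular shape, so it is multiplicity free \cite{St}. The first assertion
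follows. By (C1) we have $x=u\ot b'$ and $R(x)=u'\ot\bt$, whence
\begin{equation}\label{eq:Delta}
\Delta(x)=\nu-k\La_r-k'\La_{r'}.
\end{equation}

Let $\tau$ be the composite of the two bijections in (S1). It preserves each KR crystal and
negates the first and last coordinates of weights. Let it act on both factors of a product. It
commutes with $R$, since $R$ is unique. The function $H\circ\tau$ satisfies the recursion
\eqref{eq:Hj} with $j=1$. It vanishes at $u\ot u'$, because the weight of $\tau(u\ot u')$ is
conjugate to $k\La_r+k'\La_{r'}$ and hence $\tau(u\ot u')\sim_{I_0}u\ot u'$. Therefore
$H\circ\tau=H_1$. Put
\[
\pi=e_n^{\max}e_{n-2}^{\max}\cdots e_2^{\max}e_1^{\max}\,\tau .
\]
This map commutes with $R$, and $H\circ\pi=H_1$.

Let $b\in B^+$. Then $\tau b$ maximizes $(\theta,\wt\,\cdot\,)$ on $B$, where
$\theta=(-1,1,\ldots,1,-1)$. In general, if $c$ maximizes $(\theta,\wt\,\cdot\,)$ and
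$(\theta,\alpha_i)<0$, then $\vp_i(c)=0$. So $e_i^{\max}c$ has weight $s_i\wt c$ and maximizes
$(s_i\theta,\wt\,\cdot\,)$. This applies successively to $i=1,\ldots,n-2,n$, and it ends with the
vector $(1,\ldots,1)$. Hence $\pi$ preserves $B^+$ and acts on its weights by
\[
(c_1,c_2,\ldots,c_n)\longmapsto(c_2,\ldots,c_n,c_1).
\]
The same holds for $B'^+$. By (C1), $\pi$ acts factor by factor on $B^+\ot B'^+$ and on
$B'^+\ot B^+$, so it rotates $\Delta$ in the same way. Applying
$H(\pi z)=H(z)-(\epsilon_1,\Delta(z))$ repeatedly, we get from \eqref{eq:Delta}
\[
H(\pi^rx)=H(x)-h(\nu).
\]

By its weight, $\pi^ru$ is the $I_A$-lowest element of $B^+$. Thus the $f_i$ ($i\in I_A$) act on
the second factor of $\pi^rx$ until it is lowest too. The product of the two lowest elements is
$I_A$-connected to $u\ot u'$. So $H(\pi^rx)=0$ and $H(x)=h(\nu)$.

For the last assertion we may assume $r\ge r'$, since $R$ preserves the energy. Then
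$h(\nu)=\nu_1+\cdots+\nu_r-rk-r'k'=-\sum_{i>r}\nu_i$.
\end{proof}

\section{Reduction to the special case}

\subsection{Highest elements of one factor}

Let $\geh=D_n^{(1)}$ and $1\le r\le n$. Call two nodes \emph{opposite} if one lies in $\{0,1\}$
and the other in $\{n-1,n\}$. For nonspin nodes the next lemma is essentially in \cite{LOS1}. We
include a short proof by $\pm$-diagrams.

\begin{lemma}\label{lem:one}
If $j,j'$ are opposite, every $I_j$-highest element of $B^{r,k}$ is $I_{j'}$-connected to $u$.
\end{lemma}

\begin{proof}
The $I_{j'}$-component of $u$ has as many elements as $B(k\La_r)$. For $r=n-1,n$ it is therefore
the whole crystal.

Let $r\le n-2$. By (S1) and (S2) we may assume $(j,j')=(0,n)$. Consider $u_\mu$ with
$\mu\ne(k^r)$. Let $\mu^+$ be obtained by adding two cells to each of the $k$ columns whose height
is less than $r$. Let $Q$ be the $\pm$-diagram of outer shape $\mu$ with $+$ on top of the columns
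of height $r$ and no other sign. Lemma \ref{lem:plus} gives $u_\mu\sim_{I_A}\Phi(Q)$.

The diagram $\mathfrak{S}(Q)$ has outer shape $\mu^+$ and has $-$ on top of every column. The same
is true of the diagram of $\sigma u_{\mu^+}$. So $\sigma\Phi(Q)\sim_{I_A}\sigma u_{\mu^+}$, again
by Lemma \ref{lem:plus}. This means that $\Phi(Q)$ and $u_{\mu^+}$ are connected by the colors
$0,2,\ldots,n-1$. Hence $u_\mu\sim_{I_n}u_{\mu^+}$, and iteration leads to $u$.
\end{proof}

\subsection{Reduction by one insertion}

We keep the notation of Section \ref{subsec:Theta}. In this subsection $B^{r,k}$ is of type
$D_N^{(1)}$ with $N\ge M+2$, and $I_A=\{1,\ldots,N-1\}$.

\begin{lemma}\label{lem:Z}
Let $r+1<p\le N$. Let $T$ be a semistandard tableau of shape $\mu/\gamma$ on barred letters with
indices in $\{r+2,\ldots,p\}$. Then $\row(T\cup Z_\mu)$ lies in a $K_p$-component that depends
only on $\gamma$, and $P_p(\row(T\cup Z_\mu))$ has shape $\gamma^c$.
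\end{lemma}

\begin{proof}
The operators $f_0,\ldots,f_r$ see only the subword
\begin{equation}\label{eq:Z}
\row(Z_\mu)=1^{a_1}\ol{1}^{\,a_1}\cdots1^{a_q}\ol{1}^{\,a_q},\qquad a_1\le\cdots\le a_q.
\end{equation}
Its $0$-signature is $-^{a_1}+^{a_1}\cdots-^{a_q}+^{a_q}$, in which only the last block of $+$
survives. So $f_0^{a_q}$ fills row $r$ of $Z_\mu$ with $2$, and $f_2^{a_q},\ldots,f_r^{a_q}$ then
change these letters into $r+1$. In the $1$-signature of the result only the last block
$1^{a_q}$ survives. So $f_1^{a_q},\ldots,f_{r-1}^{a_q}$ fill row $r-1$ with $r$. Continuing
downward, we fill row $i$ of $Z_\mu$ with $i+1$ for every $i$.

We obtain a semistandard tableau of shape $(k^r)/\gamma$ for the order \eqref{eq:order}, to which
Lemma \ref{lem:generic} applies. Its row word is therefore connected to that of a semistandard
tableau of the same shape on barred letters. The shape $(k^r)/\gamma$ is $\gamma^c$ rotated by
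$180^\circ$, so these tableaux form one type $A$ component, with rectified shape $\gamma^c$.
\end{proof}

The next lemma may be compared with the row tableaux of \cite[\S4]{LOS1}.

\begin{lemma}\label{lem:barred}
Suppose that $c\in B(\mu)\subset B^{r,k}$ has only barred letters, all of index greater than
$r+1$. Then $c\equiv_{K_N}\row(c\cup Z_\mu)$.
\end{lemma}

\begin{proof}
Put $w=\row(c\cup Z_\mu)$. The tableau $c$ is $I_A$-connected to the $I_0$-lowest element of
$B(\mu)$. By Lemma \ref{lem:one} and (S3), that element is $K_N$-connected to an extremal one. So
the $K_N$-component of $c$ is isomorphic to $\T_N(k^r)$, by \eqref{eq:cartan}. The same holds for
$w$, by Lemma \ref{lem:Z} with $\gamma=\emptyset$.

The operators $e_2,\ldots,e_{N-1}$ ignore $Z_\mu$ and act alike on the remaining letters of $c$
and $w$. They bring row $i$ of $c$ to $\ol{N+1-i}$ for all $i$. After that $e_1$ vanishes on both
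elements, since the $1$-signature of \eqref{eq:Z} cancels completely. Thus the same operators take
$c$ and $w$ to $I_A$-highest elements of weight $-\sum_i\mu_i\epsilon_{N+1-i}$.

It remains to see that $\T_N(k^r)$ has only one such element. Since $N\ge2r$, Littlewood's rule
for restriction from $SO_{2N}$ to $GL_N$ applies (see \cite{HTW} or \cite[\S2]{LOS1}). It says
that their number is the sum of the Littlewood--Richardson coefficients $c^{(k^r)}_{\mu\delta}$
over partitions $\delta$ with even columns. This coefficient is $1$ for $\delta=\mu^c$ and $0$
otherwise.
\end{proof}

\begin{prop}\label{prop:Theta}
Let $b\in B^{r,k}$ have indices at most $n$. The three steps of Section \ref{subsec:Theta} can be
carried out, and they give an element $\Theta(b)\in\T_N(k^r)$ with indices at most $M$. Moreover,
$b\sim_{K_N}u$ and $b\equiv_{K_N}\Theta(b)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:rank}, $b$ is also a KN tableau of type $C_M$. In a
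$\{1,\ldots,M-1\}$-lowest tableau of type $C_M$, the unbarred letters of each column are
consecutive and end with $M$ \cite[Lemma 3.1]{FOS}. After the lowering in step (1) they therefore
exceed $M-r=m$. The barred indices are still at most $n$, since $f_i$ never increases them. For
$p=n,\ldots,1$, the operators $e_p^{\max},\ldots,e_{p+r}^{\max}$ now change $\ol{p}$ into
$\ol{p+r+1}$ and touch nothing else. This justifies step (1). The shape in step (2) is given by
Lemma \ref{lem:Z}.

Let $c=Fb=T^+\cup T^-$, and let $t$ be the rectangular filling assembled in step (3) before
$F^{-1}$ is applied. The colors $m+1,\ldots,N$ form a diagram of type $D_{N-m}$, and in $c$ they
act on $T^+$ only. As $N-m>r$, they lower $T^+$ to a tableau of barred letters. Let $c^\circ$ be
the resulting element of $B(\mu)$. By (C3) and Lemma \ref{lem:barred}, and because $K_m$ ignores
the letters of index greater than $m$ in a word,
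\[
c\equiv_{K_m}c^\circ\equiv_{K_m}\row(c^\circ\cup Z_\mu)\equiv_{K_m}\row(U)\equiv_{K_m}t .
\]

Let $G$ be a product of $f_i$ ($i\in K_m$) that takes $P_m(\row(U))$ to the lowest element of
$\T_m(\gamma^c)$. Then $Gt$ is a semistandard tableau of shape $(k^r)$ on unbarred letters. Since
$\wt c=\wt t$, we have $|Gc|=rk$. So $Gc\in B^+$ is such a tableau too.

We claim that $Gc=Gt$. In both tableaux the letters $1,\ldots,m$ form a lowest weight tableau of
type $A$, with the same weight, so these parts agree. The letters greater than $m$ occupy
$(k^r)/\gamma^c$. In $Gt$ they rectify to $T^+$ by construction. In $Gc$ they do so because
$Gc\equiv_{\{m+1,\ldots,N-1\}}c$ by (C3). A tableau of shape $(k^r)/\gamma^c$ is determined by its
rectification, and the claim follows.

By \eqref{eq:cartan} we conclude that $t\in\T_N(k^r)$, $c\sim_{K_N}u$ and $c\equiv_{K_N}t$. Now
apply $F^{-1}$, whose colors are less than $M$.
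\end{proof}

Thus $\Theta$ is a restriction of the isomorphism in \eqref{eq:cartan}. In particular it is
injective and does not depend on the choice of $F$.

\subsection{Reduction in four steps}

We return to $\geh=D_n^{(1)}$ with arbitrary $1\le r,r'\le n$. For $j\in\{0,1,n-1,n\}$ define
$j^*$ as follows. If $n$ is even, $j^*=j$. If $n$ is odd, $j^*$ is the other node of the pair
$\{0,1\}$ or $\{n-1,n\}$ that contains $j$.

\begin{lemma}\label{lem:two}
Let $j,j'$ be opposite and $L=I\setminus\{j',j^*\}$. For every $b'\in B'$ we have
$\hw_{I_{j'}}(v_j\ot b')=v_{j'}\ot c'$ with $c'\sim_L\hw_{I_{j'}}b'$.
\end{lemma}

\begin{proof}
Let $w_0,w_1,w_2$ be the longest elements for $I_{j'}$, $I\setminus\{j',j\}$ and $L$. Since
$-w_0\alpha_j=\alpha_{j^*}$, the element $w=w_0w_1$ satisfies $w_0=w_2w$, and the lengths add.
Take a reduced expression $w=s_{i_p}\cdots s_{i_1}$, and put
$E=e_{i_p}^{\max}\cdots e_{i_1}^{\max}$.

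The roots $\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$ are the positive roots for $I_{j'}$ that
involve $\alpha_j$. Now $-\alpha_j$ is the highest root for the base indexed by $I_j$. In that
base $\beta_t$ therefore has a negative coefficient at $\alpha_{j'}$, so it is a negative root.
Hence $(\beta_t,\wt v_j)\le0$.

It follows inductively that, when $e_{i_t}^{\max}$ is applied, the first factor is extremal and
has $\vp_{i_t}=0$. By (C1) we get $E(v_j\ot b')=Ev_j\ot Eb'$. By (C2) we have $Ev_j\sim_Lv_{j'}$
and $Eb'\sim_L\hw_{I_{j'}}b'$. For reasons of weight, $e_{j^*}$ vanishes on the $L$-component of
any $I_{j'}$-highest element. So $\hw_L(Ev_j\ot Eb')$ is $I_{j'}$-highest, and it has the required
form.
\end{proof}

\begin{prop}\label{prop:four}
For every $x\in B\ot B'$ we have $x_4\in B^+\ot B'^+$.
\end{prop}

\begin{proof}
The first factor of $x_1$ is $I_{j_1}$-highest. By Lemma \ref{lem:one} and (C1), the first factor
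of $x_2$ is $v_{j_2}$. In both parities $j_2^*=0$ and $j_3^*=n$.

Lemma \ref{lem:two} for $(j,j')=(j_2,j_3)$ gives $x_3=v_{j_3}\ot c'$, where $c'$ is connected to
an $I_{j_3}$-highest element without the color $0$. Lemma \ref{lem:one} then shows that
$\hw_{I_0}c'=u'$. Finally, Lemma \ref{lem:two} for $(j,j')=(j_3,0)$ gives $x_4=u\ot c''$ with
$c''\sim_{I_A}u'$.
\end{proof}

\end{document}
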